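# A short proof that early-stopped orthogonal matching pursuit is rate optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stankewitz proved that orthogonal matching pursuit (OMP), stopped by a discrepancy rule, attains the optimal population risk in sparse high-dimensional linear models. We give a proof from two short lemmas, under weaker hypotheses. The idea is to follow the excess residual instead of the bias, because the excess residual obeys the greedy recursion with no noise term. The only result we quote is the textbook bound on the singular values of a subgaussian matrix. We also give a short proof of the companion oracle inequality for the empirical risk, in a corrected form.

## 1. Setting and results

We observe $Y=X\beta+\varepsilon\in\mathbb R^n$. The matrix $X$ has rows $X_i$ and columns $x_1,\dots,x_p$, and the pairs $(X_i,\varepsilon_i)$ are i.i.d. The model may vary with $n$, subject to
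$$p\to\infty,\qquad \ell:=\frac{\log p}{n}\to0 .$$
"With high probability" (w.h.p.) means with probability tending to one.

On $\mathbb R^n$ we use $\langle y,z\rangle=n^{-1}\sum_i y_iz_i$ and its norm $\|\cdot\|$. The usual $\ell^q$ norm is written $|v|_q$, and $|v|_0$ is the size of the support. The vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere.

OMP starts from $J_0=\emptyset$. At step $m$, let $\hat\beta_m$ be a least squares fit supported on $J_m$, and let $r_m=Y-X\hat\beta_m$. The set $J_{m+1}$ is obtained by adding to $J_m$ an index that attains
$$\mu_m=\max_j\frac{|\langle r_m,x_j\rangle|}{\|x_j\|}.$$
Given a noise estimate $\hat\sigma^2$ and a constant $C_\tau>0$, we stop at the first index $\tau$ with $\|r_\tau\|^2\le\hat\sigma^2+C_\tau\tau\ell$. Put
$$D_m=\|r_m\|^2-\|\varepsilon\|^2,\qquad R_m=\|X(\hat\beta_m-\beta)\|^2,\qquad \delta=\hat\sigma^2-\|\varepsilon\|^2 .$$
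Here $R_m$ is the empirical risk. The *excess residual* $D_m$ is nonincreasing in $m$, and
$$\tau=\min\{m\ge0:\ D_m\le\delta+C_\tau m\ell\}<\infty. \tag{1}$$

We use the following assumptions. The sparsity $s$ may depend on $n$, and the other constants are fixed.

**(N)** $\mathbb E[e^{t\varepsilon_1}\mid X_1]\le e^{\sigma^2t^2/2}$ for all $t\in\mathbb R$.

**(D)** $X_1$ is centered, and $\mathbb E e^{v^\top X_1}\le e^{\rho^2|v|_2^2/2}$ for all $v$. Its covariance $\Gamma$ has unit diagonal and smallest eigenvalue at least $c_\lambda>0$.

**(S)** One of the following holds.

- **(i)** $|\beta|_0\le s$, $s\ell\to0$, $\beta^\top\Gamma\beta\le C_f$, and every nonzero coefficient satisfies $|\beta_j|\ge\underline\beta>0$.
- **(ii)** For some $\gamma\ge1$ and all $T\subset\{1,\dots,p\}$, we have $|\beta_T|_1\le C_\gamma|\beta_T|_2^{(2\gamma-2)/(2\gamma-1)}$.

Write $\|v\|_\Gamma^2=v^\top\Gamma v$, so that $\|\hat\beta_m-\beta\|_\Gamma^2$ is the population risk. Fix a constant $\omega\ge\sigma^2$ and set
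$$h=\omega\ell,\qquad 
\mathcal R=\begin{cases}\sigma^2s\ell&\text{in case (i)},\\ h^{1-1/(2\gamma)}&\text{in case (ii)}.\end{cases}$$

**Theorem A.** *Assume (N), (D) and (S). Let $C_\tau=c\,\omega$ with any $c>0$, and suppose $|\delta|\le C_0\mathcal R$ w.h.p. Then w.h.p.*
$$\|\hat\beta_\tau-\beta\|_\Gamma^2\le C\,\mathcal R .$$
*The constant $C$ depends only on $c,C_0,c_\lambda$ and on $(C_f,\underline\beta)$ or $(\gamma,C_\gamma)$. In particular, it does not depend on $\sigma$ or $\rho$.*

With $\omega=\sigma^2+\rho^4$, this contains the main adaptation theorem of Stankewitz [12, Theorem 1.8]. In case (i), that paper assumes $s|\beta|_1^2\ell\to0$. This gives $s\ell\to0$ because $|\beta|_1\ge\underline\beta$, with $s=0$ understood when $\beta=0$. All references to [12] are to the arXiv version of October 2022. I have not compared it with the journal text.

### Previous work

Ing [6] obtained these rates for an Akaike-type criterion, which requires the whole OMP path. Stankewitz [12] obtained them for the sequential rule (1). His is the only proof for this rule that I know of; see also the survey [15]. Other stopping rules for greedy regression are analyzed in [7, 8, 9].

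The proof in [12] follows Ing. It shows that the noisy algorithm behaves like a weak greedy algorithm in the population space. It then bounds bias and stochastic error in both norms, and rules out early and late stopping separately. This takes eleven auxiliary statements and the extra hypothesis
$$\sup_{|J|\le ((\sigma^2+\rho^4)\ell)^{-1/2},\ j\notin J}\ |\Gamma_{JJ}^{-1}\Gamma_{Jj}|_1<C_{\rm Cov}. \tag{B}$$

### What is new

Sections 2 and 3 contain the whole proof of Theorem A. They make the following replacements.

| In [12] | Here |
|---|---|
| Cross term and empirical stochastic error (Lemmas 2.3, 2.5) | Lemma 1(a), one union bound |
| Uniform bounds, Baxter's inequality, norm change and population stochastic error (Lemmas 2.4, C.1, 1.6, Proposition 2.6) | Lemma 1(b), one union bound |
| Comparison with the population algorithm and bias bounds (Proposition 1.7, Corollary B.1, Lemma 2.7) | Lemma 2, one expansion of a square |
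| No early stopping and no late stopping (Propositions 3.1, 3.2) | Two displayed lines |

The simpler proof also gives more. Hypothesis (B) is not needed. Taking $\omega=\sigma^2$ removes $\rho^4$ from both the stopping rule and the rate.

Section 4 treats the other principal result of [12], an oracle inequality for the empirical risk. It is false as printed, so we prove a corrected version. Section 5 is an optional extension of Theorem A.

The basic tools are classical. Following an excess residual is an idea I take from Barron, Cohen, Dahmen and DeVore [2], whose argument gives the case $\alpha=0$ of Lemma 2. It is combined with sparse eigenvalues in [10, 14]. Ing [6] uses a power recursion like ours for the population bias. Adjoining the signal to each model space is familiar from model selection [4]. The Gaussian linearization in Lemma 1 appears in [5].

## 2. Two events

For $J\subset\{1,\dots,p\}$, let
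$$V_J=\operatorname{span}\big(\{\beta\}\cup\{e_j:j\in J\}\big)\subset\mathbb R^p,$$
and let $P_J$ be the orthogonal projection onto $XV_J$. The error $\hat\beta_m-\beta$ need not be sparse. However, it lies in $V_{J_m}$, which is one of at most $p^m$ deterministic spaces of dimension at most $m+1$.

We quote one standard result [13, Theorem 4.6.1]. Let $W$ be an $n\times d$ matrix with independent, centered, isotropic rows of subgaussian norm at most $K$. For every $t\ge0$, with probability at least $1-2e^{-t^2}$, all singular values of $W$ lie within $C_1K^2(\sqrt d+t)$ of $\sqrt n$. Here $C_1$ is an absolute constant.

**Lemma 1.** *(a) Under (N), w.h.p.*
$$\|P_J\varepsilon\|^2\le4\sigma^2|J|\ell\qquad\text{for all }J\ne\emptyset. \tag{2}$$
*(b) Under (D), let $N=N_n\ge1$ be deterministic integers with $N\ell\to0$. Then w.h.p.*
$$\tfrac12\|v\|_\Gamma^2\le\|Xv\|^2\le2\|v\|_\Gamma^2\qquad\text{for all }|J|\le N\text{ and }v\in V_J. \tag{3}$$

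*Proof.* (a) Condition on $X$ and fix $J$ with $|J|=k$. Let $g$ be a standard Gaussian vector in $XV_J$, independent of $\varepsilon$. With $\theta=3/4$, assumption (N) gives
$$\mathbb E e^{\theta|P_J\varepsilon|_2^2/(2\sigma^2)}
=\mathbb E e^{\sqrt\theta\,g^\top\varepsilon/\sigma}
\le\mathbb E e^{\theta|g|_2^2/2}\le(1-\theta)^{-(k+1)/2}=2^{k+1}.$$
By Markov's inequality, (2) fails for this $J$ with probability at most $2^{k+1}p^{-3k/2}$. The sum over all $J\neq\emptyset$ is at most $2\sum_{k\ge1}(2/\sqrt p)^k$, which tends to zero.

(b) It suffices to treat nonempty $J$, and there are at most $p^N$ of these. Let the columns of $U$ be a $\Gamma$-orthonormal basis of $V_J$. Then $XU$ has at most $N+1$ columns. Its rows are isotropic, and their subgaussian norm is $O(\rho/\sqrt{c_\lambda})$ because $|Uw|_2^2\le|w|_2^2/c_\lambda$.

Apply the quoted result with $t^2=(N+1)\log p$. Outside an event of probability $2p^{-N-1}$, all singular values of $XU/\sqrt n$ are $1+O(\rho^2c_\lambda^{-1}\sqrt{N\ell})=1+o(1)$. A union bound finishes the proof. ∎

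We record two consequences of (2). Since $D_m-R_m=2\langle P_{J_m}\varepsilon,X(\beta-\hat\beta_m)\rangle$, the Cauchy–Schwarz inequality gives
$$|D_m-R_m|\le4\sigma\sqrt{(m\vee1)\ell R_m}\le\tfrac12R_m+8\sigma^2(m\vee1)\ell. \tag{4}$$
For $m=0$ we used $V_\emptyset\subset V_{\{1\}}$. Next, if $\Pi_m$ is the projection onto the span of the selected columns, then
$$R_m=\|(I-\Pi_m)X\beta\|^2+\|\Pi_m\varepsilon\|^2,\qquad\|\Pi_m\varepsilon\|^2\le4\sigma^2m\ell. \tag{5}$$

## 3. Proof of Theorem A

Both cases of (S) imply
$$|\beta_T|_1\le A\,|\beta_T|_2^{2\alpha}\qquad\text{for all }T.$$
In case (i), take $\alpha=1$ and $A=1/\underline\beta$. In case (ii), take $\alpha=(\gamma-1)/(2\gamma-1)$ and $A=C_\gamma$. Set $\kappa=c_\lambda/2$ and $a=\kappa^{2\alpha}/(8A^2)$.

**Lemma 2.** *Suppose (3) holds. If $m\le N$ and $D_m>0$, then $D_{m+1}\le D_m-aD_m^{2-2\alpha}$.*

*Proof.* Refitting is at least as good as projecting $r_m$ on the selected column. Hence
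$$D_{m+1}\le D_m-\mu_m^2. \tag{6}$$
Let $T=J_m^c$. By (3), we have $\|x_j\|^2\le2$ and $R_m\ge\kappa|\beta-\hat\beta_m|_2^2\ge\kappa|\beta_T|_2^2$.

Expand $\|\varepsilon\|^2=\|r_m-X(\beta-\hat\beta_m)\|^2$. Since $r_m\perp x_j$ for $j\in J_m$, we obtain
$$D_m+R_m=2\langle r_m,X\beta_T\rangle\le2\mu_m|\beta_T|_1\max_j\|x_j\|. \tag{7}$$
The right side is at most $\sqrt8\,\mu_mA\kappa^{-\alpha}(D_m+R_m)^\alpha$. Therefore $\mu_m^2\ge a(D_m+R_m)^{2-2\alpha}\ge aD_m^{2-2\alpha}$. ∎

*Proof of Theorem A.* If $s=0$ in case (i), then $\beta=0$ and $D_0=0=\delta$ w.h.p. So $\tau=0$ and the risk is zero. We exclude this case from now on.

Let $K\ge\max(1,C_0)$ be an integer constant, to be fixed in Step 1. Define
$$k=\begin{cases}Ks&\text{in case (i)},\\ \lceil Kh^{-1/(2\gamma)}\rceil&\text{in case (ii)},\end{cases}
\qquad N=\lceil2/c\rceil\,k .$$
Then $N\ell\to0$ and $C_0\mathcal R\le kh$. So (2), (3) and $|\delta|\le kh$ all hold w.h.p. We work on this event, with $n$ large.

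**Step 1: $D_k\le kh$.** We may assume $D_k>0$, so that Lemma 2 applies to every $m<k$.

In case (i), each step lowers $D_m$ by at least $a$. By (4) and (3), $D_0\le3C_f+8\sigma^2\ell\le3C_f+1$. Choosing $K\ge(3C_f+1)/a$ contradicts $D_k>0$.

In case (ii), put $\nu=1/(2\gamma-1)$, so that $2-2\alpha=1+\nu$. Convexity of $x\mapsto x^{-\nu}$ gives
$$D_{m+1}^{-\nu}\ge D_m^{-\nu}+\nu D_m^{-\nu-1}(D_m-D_{m+1})\ge D_m^{-\nu}+\nu a .$$
Hence $D_k\le(\nu ak)^{1-2\gamma}$. This is at most $kh$ once $K^{2\gamma}\ge(\nu a)^{1-2\gamma}$.

**Step 2: $\tau\le N$.** The index $N$ passes the test in (1), because
$$D_N\le D_k\le kh\le\delta+2kh\le\delta+cNh .$$

**Step 3: the risk.** By (1), $D_\tau\le\delta+c\tau h\le(1+c)Nh$. So (3) and (4) give
$$\|\hat\beta_\tau-\beta\|_\Gamma^2\le2R_\tau\le4D_\tau+32\sigma^2N\ell\le(36+4c)Nh. \tag{8}$$
In case (ii), $Nh\le\lceil2/c\rceil(K+1)\mathcal R$, and we are done.

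In case (i), it remains to replace $\omega$ by $\sigma^2$. Since $Nh\to0$, (8) gives $|\hat\beta_\tau-\beta|_2<\underline\beta$. So $J_\tau$ contains the support of $\beta$, and the first term in (5) vanishes. Therefore
$$\|\hat\beta_\tau-\beta\|_\Gamma^2\le2R_\tau\le8\sigma^2N\ell=8\lceil2/c\rceil K\,\mathcal R .\qquad∎$$

## 4. The oracle inequality for the empirical risk

Theorem 1.2 of [12] asserts that, under (N) and $C_\tau\ge8\sigma^2$, w.h.p.
$$R_\tau\le\min_{m\ge0}\big\{7R_m+(8\sigma^2+C_\tau)m\ell\big\}+|\delta|. \tag{9}$$
This needs two corrections. To see why, take $p=n$ and let all entries of $X$ and $\varepsilon$ be independent standard Gaussians.

*The index $m=0$ must be excluded.* Let $\beta=0$ and $\hat\sigma^2=(1-n^{-2})\|Y\|^2$. Then $\tau\ge1$, so $R_\tau\ge\langle\varepsilon,x_1\rangle^2/\|x_1\|^2$, which has the law of $\chi_1^2/n$. The right side of (9) is $|\delta|=O_P(n^{-2})$. So (9) fails w.h.p., whatever constant multiplies $|\delta|$.

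*The coefficient of $|\delta|$ must exceed one.* Let $\beta=e_1$ and $\hat\sigma^2=\|Y\|^2$. Then $\tau=0$, and w.h.p. $R_\tau-|\delta|=-2\langle x_1,\varepsilon\rangle$. This exceeds $n^{-2/3}$ with probability tending to $1/2$. On the other hand, OMP selects $x_1$ first w.h.p., since its score tends to $1$ and the largest other score is $O_P(\sqrt\ell)$. Hence $R_1=O_P(1/n)$, and the term $m=1$ in (9) is $O_P(\log n/n)$.

The derivation in [12, Section 2.2] in fact has a factor $2$ in front of both $\delta$ and $C_\tau$, which is dropped between two consecutive displays. The following statement replaces that factor by $1+\eta$.

**Theorem B.** *Assume only (N), and let $C_\tau\ge8\sigma^2$. Then w.h.p., for all $m\ge1$ and all $\eta>0$,*
$$R_\tau\le(2+\eta+\eta^{-1})R_m+(1+\eta)\big\{(2\sigma^2+C_\tau)m\ell+|\delta|\big\}.$$

*Proof.* Work on the event (2). The first inequality in (4) gives $|D_m-R_m|\le2R_m+2\sigma^2m\ell$.

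Suppose $\tau\le m$. Pythagoras' theorem and (1) give
$$\|X(\hat\beta_\tau-\hat\beta_m)\|^2=D_\tau-D_m\le|\delta|+C_\tau m\ell+R_m+2\sigma^2m\ell .$$
The claim follows from $R_\tau\le(1+\eta^{-1})R_m+(1+\eta)\|X(\hat\beta_\tau-\hat\beta_m)\|^2$.

Suppose $\tau>m$. Then $\tau\ge2$, so $4\sigma^2\tau\le C_\tau(\tau-1)$. The first term in (5) is nonincreasing, and the index $\tau-1$ fails the test in (1). Therefore
$$R_\tau\le R_m+C_\tau(\tau-1)\ell<R_m+D_{\tau-1}-\delta\le R_m+D_m+|\delta|\le4R_m+2\sigma^2m\ell+|\delta| .$$
The claim follows since $2+\eta+\eta^{-1}\ge4$. ∎

For $8\sigma^2\le C_\tau\le22\sigma^2$, the choice $\eta=1/4$ gives (9) with just the two necessary changes: $m\ge1$, and $\frac54|\delta|$ in place of $|\delta|$. For larger $C_\tau$, the same choice keeps the leading constant below $7$, with penalty $\frac54(2\sigma^2+C_\tau)m\ell$. In that range I do not claim both printed constants, $7$ and $8\sigma^2+C_\tau$, at once.

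## 5. Complement: growing support and slower decay

Nothing above depends on this section. The conditions in (i), which come from [12], force $|\beta|_0\le C_f/(c_\lambda\underline\beta^2)$. We now remove this restriction. Only Step 1 has to change, and the following deterministic lemma replaces it.

**Lemma 3.** *Let $Y\in\mathbb R^n$ be arbitrary, and let $0<\|x_j\|^2\le L$ for all $j$. Let $\kappa>0$, and let $s\ge1$ and $M\ge4Ls/\kappa$ be integers. Suppose $\|Xv\|^2\ge\kappa|v|_2^2$ whenever $|v|_0\le M+s$. Then*
$$\|r_M\|\le\|Y-Xu\|\qquad\text{for every $u$ with }|u|_0\le s.$$

*Proof.* Suppose $\|r_M\|>\|Y-Xu\|$, and let $S$ be the support of $u$. For $m\le M$, define
$$b_m=|u_{J_m^c}|_1,\qquad G_m=\|r_m\|^2-\|Y-Xu\|^2+\kappa|u_{J_m^c}|_2^2>0,\qquad Q_m=\frac{b_m^2}{G_m}.$$
Relations (6) and (7) are purely algebraic, so they hold with $(u,Y-Xu)$ in place of $(\beta,\varepsilon)$. With the eigenvalue assumption, (7) gives $G_m\le2\sqrt L\,\mu_mb_m$. In particular $\mu_m>0$, so each step selects a new index.

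Fix $m<M$, let $j$ be the index selected next, and put $w=|u_j|$. Then
$$b_{m+1}=b_m-w,\qquad G_{m+1}\le G_m-\mu_m^2-\kappa w^2 .$$
Use the inequality $b^2/G\ge2tb-t^2G$ with $t=b_m/G_m$. It gives
$$\begin{aligned}Q_{m+1}&\ge2tb_{m+1}-t^2G_{m+1}\\
&\ge Q_m+t^2\mu_m^2+(\kappa t^2w^2-2tw)
\ \ge\ Q_m+\frac1{4L}-\frac{\mathbf 1\{j\in S\}}{\kappa}.\end{aligned}$$
Summing over $m$ gives $Q_M\ge M/(4L)-|S\cap J_M|/\kappa$. By the Cauchy–Schwarz inequality, $Q_M<|S\setminus J_M|/\kappa$. Together these give $M<4Ls/\kappa$, a contradiction. ∎

That $O(s)$ steps of OMP suffice under restricted isometry is due to Zhang [14]; see [3] for a simpler proof. Apart from additive errors or constant factors in the residual, the OMP bounds in [10, 11, 14] have a logarithmic factor in the number of steps, involving the accuracy or a condition number. Axiotis and Sviridenko [1] avoid that factor with a different algorithm. I do not know of Lemma 3 or its potential $Q_m$ in the literature.

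**Theorem C.** *Assume (N) and (D), and let $C_\tau=c\,\omega$ with $c>0$. Let $s=s_n\ge1$ be integers with $s\ell\to0$. Suppose some deterministic $u$ satisfies $|u|_0\le s$ and $\|u-\beta\|_\Gamma^2\le sh$. Suppose also that $|\delta|\le C_0sh$ w.h.p. Then w.h.p.*
$$\tau\le Cs\qquad\text{and}\qquad\|\hat\beta_\tau-\beta\|_\Gamma^2\le Csh,$$
*where $C$ depends only on $c$, $C_0$ and $c_\lambda$.*

*Proof.* Let $k=\lceil\max(C_0,16/c_\lambda)\rceil s$ and $N=\lceil2/c\rceil k$. Since $c_\lambda\le1$, we have $k\ge16s$. Work on the event where $|\delta|\le kh$, (2) holds, and (3) holds with $2N$ in place of $N$.

Apply Lemma 3 with $L=2$, $\kappa=c_\lambda/2$ and $M=k$. Then apply the argument for (4) with $u$ in place of $\hat\beta_m$. This gives
$$D_k\le\|Y-Xu\|^2-\|\varepsilon\|^2\le\tfrac32\|X(u-\beta)\|^2+8\sigma^2s\ell\le11sh\le kh .$$
Step 2 and inequality (8) now apply unchanged. ∎

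Taking $u=\beta$ and $\omega=\sigma^2$ gives the rate $\sigma^2s\log p/n$ for every $s$-sparse signal with $s=o(n/\log p)$. No condition on the sizes of the coefficients is needed.

Next, suppose the ordered coefficients satisfy $|\beta|_{(j)}\le Bj^{-\gamma}$ with $\gamma>1/2$, and let $u$ keep the $s$ largest. Assumption (D) implies $\Gamma\preceq\rho^2I$, so
$$\|u-\beta\|_\Gamma^2\le\frac{\rho^2B^2}{2\gamma-1}\,s^{1-2\gamma}.$$
Theorem C with $s\asymp h^{-1/(2\gamma)}$ gives the rate $h^{1-1/(2\gamma)}$ whenever $|\delta|$ is at most of that order. The constant now depends also on $\rho$, $B$ and $\gamma$. This covers the range $1/2<\gamma<1$, which [12] leaves for further research after its Lemma 2.4.

## References

1. K. Axiotis and M. Sviridenko. Sparse convex optimization via adaptively regularized hard thresholding. arXiv:2006.14571.
2. A. Barron, A. Cohen, W. Dahmen and R. DeVore. Approximation and learning by greedy algorithms. *Ann. Statist.* 36 (2008), 64–94.
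3. A. Cohen, W. Dahmen and R. DeVore. Orthogonal matching pursuit under the restricted isometry property. arXiv:1506.04779.
4. C. Giraud. *Introduction to High-Dimensional Statistics*, Chapter 2. CRC Press, 2015.
5. D. Hsu, S. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17 (2012).
6. C.-K. Ing. Model selection for high-dimensional linear regression with dependent observations. *Ann. Statist.* 48 (2020), 1959–1980.
7. D. Kozbur. Analysis of testing-based forward model selection. arXiv:1512.02666.
8. J. Kueck, Y. Luo, M. Spindler and Z. Wang. Estimation and inference of treatment effects with $L_2$-boosting in high-dimensional settings. *J. Econometrics* 234 (2023).
9. Y. Luo, M. Spindler and J. Kueck. High-dimensional $L_2$-boosting: rate of convergence. *J. Mach. Learn. Res.* 26(89) (2025), 1–54.
10. S. Shalev-Shwartz, N. Srebro and T. Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM J. Optim.* 20 (2010).
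11. R. Somani, C. Gupta, P. Jain and P. Netrapalli. Support recovery for orthogonal matching pursuit: upper and lower bounds. *NeurIPS*, 2018.
12. B. Stankewitz. Early stopping for $L^2$-boosting in high-dimensional linear models. arXiv:2210.07850; *Ann. Statist.* 52 (2024), 491–518.
13. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
14. T. Zhang. Sparse recovery with orthogonal matching pursuit under RIP. *IEEE Trans. Inform. Theory* 57 (2011); arXiv:1005.2249.
15. E. Ziebell, R. Miftachov, B. Stankewitz and L. Hucker. EarlyStopping: implicit regularization for iterative learning procedures in Python. arXiv:2503.16753.
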